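\documentclass{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\usepackage{hyperref}

\newcommand{\Ia}{\mathbb I_{\alpha}}

\begin{document}

\title[A short proof that synchronization is full measure]{A short proof that synchronization is full measure for the $\alpha$-continued fractions of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calta, Kraaikamp and Schmidt attached a one-parameter family of interval maps to each triangle group of signature $(m,n,\infty)$. For $m=3$ they proved that the orbits of the two endpoints of the interval meet for almost every parameter. We give a short, elementary and self-contained proof, valid for all $m$. The two orbits meet whenever the orbit of the right endpoint under a Farey-type map, independent of the parameter, enters the interval. That map preserves $dz/|z|$, which forces almost all of its orbits to accumulate at zero. Apart from countably many parameters, the condition is also necessary.
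\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}
In \cite{CKS}, Calta, Kraaikamp and Schmidt introduced the continued fraction maps $T_{m,n,\alpha}$ recalled in \eqref{e:maps} below. Each acts on an interval $\Ia=[\ell_0(\alpha),r_0(\alpha))$, and \emph{synchronization} occurs at $\alpha$ if the orbits of the two endpoints meet. Their main theorem, \cite[Theorem~1]{CKS}, is the case $m=3$ of the following.

\begin{Thm}\label{t:main}
Let $m\ge 2$ and $n\ge 3$. For Lebesgue almost every $\alpha\in(0,1)$ there are $i,j\ge 1$ such that
\[
T_{m,n,\alpha}^{i}(\,r_0(\alpha)\,)=T_{m,n,\alpha}^{j}(\,\ell_0(\alpha)\,).
\]
\end{Thm}

The case $m>3$ confirms an expectation stated in \cite[\S 1.2]{CKS2}.

We compare all of the $T_{m,n,\alpha}$ with a single map $F=F_{m,n}$, given in Definition~\ref{d:F}. Its domain $X\subset\mathbb R$ has countable complement.

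\begin{Thm}\label{t:criterion}
Let $\alpha\in(0,1)$ be such that $r_0(\alpha)\in X$. Synchronization occurs at $\alpha$ if and only if $F^k(\,r_0(\alpha)\,)\in\Ia$ for some $k\ge 0$.
\end{Thm}

Section~\ref{s:sync} proves that this condition is sufficient, and Section~\ref{s:measure} that it holds almost everywhere. This gives Theorem~\ref{t:main}. Necessity, which Theorem~\ref{t:main} does not require, is proved in Section~\ref{s:converse}. None of the proofs uses a result from the papers cited.

\subsection{Motivation and earlier work}
Synchronization, also called matching or the cycle property, governs how entropy and natural extensions vary in families of continued fraction maps; see \cite{NN,CKS2}. That it holds almost everywhere was shown in \cite{CT,KSS} for Nakada's $\alpha$-continued fractions. The case $(m,n)=(2,3)$ of Theorem~\ref{t:main} is due to Katok and Ugarcovici \cite{KU}; see also Carminati, Isola and Tiozzo \cite{CIT}.

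The only earlier proof for $m=3$ that we know of is that of \cite{CKS}. It splits the parameters into three ranges and enumerates the synchronization intervals in each by a tree of words. It then establishes group identities and the admissibility of two expansions for every word, and concludes with the ergodicity result of \cite{CS}. The present proof needs none of these steps, because it never determines the digits of either endpoint.

Several ideas used here have precedents. Describing the exceptional parameters as those whose orbit under a fixed map avoids a hole goes back, for Nakada's family, to Bonanno, Carminati, Isola and Tiozzo \cite{BCIT}. The last step of \cite{CKS} is of the same kind. The closest argument in spirit is that of Carminati, Langeveld and Steiner \cite{CLS} for the Tanaka--Ito maps: they follow the two orbits through a finite list of relations and then apply the ergodicity of a fixed map. Panti \cite{P} uses transducers to study when equivalent numbers have expansions with a common tail. Our $F$ is a boundary map in the manner of Bowen and Series \cite{BS}, and its invariant measure is the analogue of the classical measure $dx/x$ of the Farey map. The view of continued fractions as paths, which guides Section~\ref{s:sync}, is taken from \cite{BHS,SW}.

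\subsection{The maps}
Fix integers $m\ge 2$ and $n\ge 3$, and put
\[
\mu=2\cos(\pi/m),\qquad \nu=2\cos(\pi/n),\qquad t=\mu+\nu .
\]
Let $G=G_{m,n}$ be the group generated by the M\"obius transformations
\[
Ax=x+t,\qquad Bx=-\nu-\frac1x,\qquad Cx=\mu-\frac1x .
\]
We will constantly use that $Cx=Bx+t$.

Let $X=\mathbb R\setminus G\infty$. This set is $G$-invariant, has countable complement, and does not contain $0$. Write $X^+$ and $X^-$ for its positive and negative parts.

For $\alpha\in(0,1)$ put $\ell_0=(\alpha-1)t$, $r_0=\alpha t$ and $\Ia=[\ell_0,r_0)$, so that $\ell_0<0<r_0$. Let $[x]$ be the unique point of $\Ia$ congruent to $x$ modulo $t$. For $x\in X\cap[\ell_0,r_0]$, the map of \cite{CKS} is
\begin{equation}\label{e:maps}
T(x)=T_{m,n,\alpha}(x)=[C^lx],\qquad\text{where $l\ge1$ is least with } C^lx\notin\Ia .
\end{equation}
We disregard the countably many $\alpha$ with $r_0\notin X$.

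\subsection{Cycles, well-definedness, and the map $F$}
We call the orbits of $C$ and of $B$ in $X$ the \emph{$C$-cycles} and the \emph{$B$-cycles}.

\begin{Lem}\label{l:cycles}
\begin{enumerate}
\item[(i)] Each $C$-cycle contains exactly one negative point $w$, and
\[ Cw>C^2w>\dots>C^{m-1}w>0>w=C^mw. \]
\item[(ii)] Each $B$-cycle contains exactly one positive point $w$, and
\[ Bw<B^2w<\dots<B^{n-1}w<0<w=B^nw. \]
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\theta=\pi/m$ and $h(\phi)=\sin(\phi+\theta)/\sin\phi=\cos\theta+\sin\theta\cot\phi$. The function $h$ has period $\pi$. On $(0,\pi)$ it decreases from $+\infty$ to $-\infty$, and is negative exactly on $(\pi-\theta,\pi)$. The identity $\sin\phi+\sin(\phi+2\theta)=\mu\sin(\phi+\theta)$ says that $Ch(\phi)=h(\phi+\theta)$. This proves (i). Since $-B(-x)=\nu-1/x$, statement (ii) is the mirror image of (i), with $n$ in place of $m$.
\end{proof}

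For $w<0$ we have $Cw-w\ge\mu+2>t$. Hence no $C$-cycle lies within $\Ia$, and the exponent $l$ in \eqref{e:maps} exists.

\begin{Def}\label{d:F}
Define $F:X\to X$ by
\[
F(z)=\begin{cases}
\text{the negative point of the $C$-cycle of $z$}&\text{if } z>0,\\
\text{the positive point of the $B$-cycle of $z$}&\text{if } z<0.
\end{cases}
\]
\end{Def}

Thus $F$ is piecewise M\"obius, and does not depend on $\alpha$.

\subsection{Geometric perspective}
The following picture motivates the proof but is not used in it. For $m\ge3$, the $G$-images of the geodesic from $0$ to $\infty$ cut the upper half-plane into ideal $m$-gons and $n$-gons. The expansions of the two endpoints give two paths along the edges, both heading for $r_0$. The $F$-orbit of $r_0$ records the successive edges that separate the start from $r_0$, and each path has to visit an end of each such edge. When $F^k(r_0)\in\Ia$, a path at the first end of the $k$th edge moves next to the second end. The two paths then share a vertex.

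\section{Orbit synchronization when the $F$-orbit enters $\Ia$}\label{s:sync}

Fix $\alpha\in(0,1)$ with $r_0\in X$. The goal of this section is the sufficiency in Theorem~\ref{t:criterion}.

\begin{Prop}\label{p:sync}
If $F^k(r_0)\in\Ia$ for some $k\ge0$, then $T^i(r_0)=T^j(\ell_0)$ for some $i,j\ge1$.
\end{Prop}

\subsection{One power of $C$ at a time}
For $x\in X\cap[\ell_0,r_0]$, let
\[ S(x)=[Cx]=[Bx]. \]

\begin{Lem}\label{l:slow}
The $T$-orbit of $x$ is contained in its $S$-orbit. If $y$ is in the $S$-orbit of $x$, then $T(y)=T^i(x)$ for some $i\ge1$.
\end{Lem}

\begin{proof}
With $l$ as in \eqref{e:maps} we have $T(x)=S^l(x)$, which gives the first claim. Moreover, $T(S(x))$ equals $T^2(x)$ if $l=1$, and equals $T(x)$ if $l>1$. The second claim follows by induction along the $S$-orbit.
\end{proof}

For $x,y\in X$, write $x\to y$, and say that $x$ \emph{leads to} $y$, if $S^a([x])=[y]$ for some $a\ge0$. This relation is reflexive and transitive, and depends only on $x$ and $y$ modulo $t$. By the definition of $S$,
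\begin{equation}\label{e:rule}
x\to Cx\quad\text{and}\quad x\to Bx\qquad\text{whenever } x\in X\cap\Ia .
\end{equation}

\subsection{The $S$-orbits follow the $F$-orbit}
The next lemma is the heart of the proof. A point of $\Ia$ moves forward along its cycle. A point outside $\Ia$ moves backward, by detours around cycles of the other generator.

\begin{Lem}\label{l:key}
Let $z\in X$ and $w=F(z)$. If $z\in\Ia$, then $z\to w$. If $z\notin\Ia$, then $z\to Cw$.
\end{Lem}

\begin{proof}
\noindent{\bf Case 1.} Suppose $z>0$, and put $u_i=C^iw$. Then $z=u_j$ for some $1\le j<m$, and $u_1>\dots>u_{m-1}>0$.

If $z\in\Ia$, then $u_j,\dots,u_{m-1}$ all lie in $\Ia$, and \eqref{e:rule} gives $z\to u_m=w$.

If $z\notin\Ia$, then $u_i\ge r_0$ for $1\le i\le j$. For $2\le i\le j$, Lemma~\ref{l:cycles}(ii) applied to the positive point $u_{i-1}$ gives
\[
\ell_0\le u_i-t=Bu_{i-1}<\dots<B^{n-1}u_{i-1}<0 .
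\]
These points lie in $\Ia$, so $u_i\to B^nu_{i-1}=u_{i-1}$ by \eqref{e:rule}. Hence $z\to u_1=Cw$.

\medskip
\noindent{\bf Case 2.} Suppose $z<0$, and put $u_i=B^iw$. Then $z=u_j$ for some $1\le j<n$, and $u_1<\dots<u_{n-1}<0$.

If $z\in\Ia$, then $u_j,\dots,u_{n-1}$ all lie in $\Ia$, and $z\to u_n=w$.

If $z\notin\Ia$, then $u_i<\ell_0$ for $1\le i\le j$. For $2\le i\le j$, Lemma~\ref{l:cycles}(i) gives
\[
r_0>u_i+t=Cu_{i-1}>\dots>C^{m-1}u_{i-1}>0 ,
\]
so $u_i\to C^mu_{i-1}=u_{i-1}$. Hence $z\to u_1=Bw$, which is congruent to $Cw$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sync}]
We claim that for every $z\in X$, with $w=F(z)$,
\begin{equation}\label{e:pair}
\text{each of $z$ and $Cz$ leads to at least one of $w$ and $Cw$.}
\end{equation}
For $z$ this is Lemma~\ref{l:key}. For $Cz$, put $z'=Cz$ if $z>0$ and $z'=Bz$ if $z<0$, so that $z'\equiv Cz \pmod t$. Either $z'=w$, or else $z'$ has the sign of $z$ and $F(z')=w$. In the first case there is nothing to prove, and in the second we apply Lemma~\ref{l:key} to $z'$.

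Now let $z=F^k(r_0)\in\Ia$. Applying \eqref{e:pair} $k$ times shows that each of $r_0$ and $Cr_0$ leads to $z$ or to $Cz$. As $z\to Cz$ by \eqref{e:rule}, both lead to $Cz$. Since $[r_0]=\ell_0$ and $[Cr_0]=S(r_0)$, the $S$-orbits of $\ell_0$ and of $r_0$ both contain $[Cz]$. Lemma~\ref{l:slow} completes the proof.
\end{proof}

\section{Almost every $F$-orbit accumulates at zero}\label{s:measure}

\begin{Prop}\label{p:zero}
For Lebesgue almost every $z\in X$, we have $\inf_{k\ge0}|F^k(z)|=0$.
\end{Prop}

The proof rests on an explicit invariant measure.

\begin{Lem}\label{l:invariant}
The measure $d\rho=dz/|z|$ satisfies $\rho(F^{-1}E)=\rho(E)$ for all Borel sets $E\subset X$.
\end{Lem}

\begin{proof}
Suppose $E\subset X^-$. By Lemma~\ref{l:cycles}, $F^{-1}E$ is the disjoint union of the sets $C^jE\subset X^+$ with $1\le j<m$. Since $C^m$ is the identity and $C'(x)=x^{-2}$, the chain rule gives $\prod_{j=0}^{m-1}(C^jw)^2=1$. Taking the logarithmic derivative at $w<0$ yields
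\[
\sum_{j=1}^{m-1}\frac{(C^j)'(w)}{C^jw}=-\frac1w=\frac1{|w|}.
\]
Integrating over $E$ gives $\sum_{j=1}^{m-1}\rho(C^jE)=\rho(E)$. The case $E\subset X^+$ is the mirror image, with $B,n$ in place of $C,m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:zero}]
Put $P(z)=z+t$ on $X^+$ and $P(z)=z-t$ on $X^-$. Then
\begin{equation}\label{e:parabolic}
|F(P(z))|\le 1/|z|\qquad\text{and}\qquad F^2(P(z))=z .
\end{equation}
Indeed, if $z>0$, then $w=-1/(z+\nu)$ is negative, with $Cw=P(z)$ and $Bw=z$. If $z<0$, then $w=1/(\mu-z)$ is positive, with $Bw=P(z)$ and $Cw=z$. In both cases $F(P(z))=w$ and $F(w)=z$.

It suffices to show, for each $\varepsilon>0$, that
\[
K=\{z\in X : |F^k(z)|\ge\varepsilon\ \text{ for all } k\ge0\}
\]
is a null set. By the inequality in \eqref{e:parabolic}, every $z\in K$ satisfies $\varepsilon\le|z|\le t+1/\varepsilon$. Thus $\rho(K)<\infty$, and $P^N(K)$ is disjoint from $K$ for some large $N$. The identity in \eqref{e:parabolic} then gives
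\[
P^N(K)\subset F^{-2N}(K)\setminus K .
\]
Now $K\subset F^{-2N}(K)$, and these two sets have the same finite $\rho$-measure by Lemma~\ref{l:invariant}. So $P^N(K)$ is null for $\rho$, and hence for Lebesgue measure. As $P^N$ is a translation on each half-line, $K$ is null as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:zero}, for almost every $\alpha\in(0,1)$ the point $r_0=\alpha t$ lies in $X$ and its $F$-orbit enters every neighborhood of $0$. One such neighborhood is $\Ia$. Apply Proposition~\ref{p:sync}.
\end{proof}

\section{The criterion detects all synchronization}\label{s:converse}

Together with Proposition~\ref{p:sync} and Lemma~\ref{l:slow}, the following proves Theorem~\ref{t:criterion}. For $m=3$, the two orbits at an exceptional parameter are told apart in \cite{CKS} by their digits; here we use their signs.

\begin{Prop}\label{p:converse}
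Suppose that $r_0\in X$ and that $F^k(r_0)\notin\Ia$ for all $k\ge 0$. Then the $S$-orbit of $\ell_0$ is negative and the $S$-orbit of $r_0$ is positive.
\end{Prop}

\begin{proof}
Put $y_k=F^{2k}(r_0)$ and $x_k=F(y_k)$. Since $F$ reverses signs, the hypothesis says that $y_k\ge r_0$ and $x_k<\ell_0$. Lemma~\ref{l:cycles} gives $Cx_k\ge y_k$ and $By_{k+1}\le x_k$, as well as $Cy_0<y_0=r_0$. Therefore
\[
Bx_k\ge\ell_0\quad\text{and}\quad Cy_k<r_0\qquad\text{for all } k\ge0.
\]
It follows that $Bx_k$ either equals $y_{k+1}$, or is a negative point of $\Ia$ which $F$ sends to $y_{k+1}$. Likewise, $Cy_k$ either equals $x_k$, or is a positive point of $\Ia$ which $F$ sends to $x_k$. By Lemma~\ref{l:key}, with $\equiv$ denoting congruence modulo $t$,
\begin{align}
y_k&\to Cx_k\equiv Bx_k\to y_{k+1},\label{e:left}\\
Cy_k&\to x_k\to By_{k+1}\equiv Cy_{k+1}.\label{e:right}
\end{align}

In the proof of Lemma~\ref{l:key}, the points to which $S$ is applied have the sign of $z$ when $z\in\Ia$, and the opposite sign when $z\notin\Ia$. So $S$ is applied only to negative points in \eqref{e:left}, and only to positive points in \eqref{e:right}. That proof also shows that each of the four arrows applies $S$ at least once, unless its two ends are equal as real numbers.

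If \eqref{e:left} involved no application of $S$ for all large $k$, we would have $y_{k+1}=y_k-t$ for all large $k$, contradicting $y_k>0$. The same assumption for \eqref{e:right} would give $x_{k+1}=x_k+t$ for all large $k$, contradicting $x_k<0$. Hence the chains \eqref{e:left} together run through the whole $S$-orbit of $[y_0]=\ell_0$, and the chains \eqref{e:right} through that of $[Cy_0]=S(r_0)$. As $r_0>0$, the result follows.
\end{proof}

\section{Synchronization intervals}

We have not reproved the enumeration of synchronization intervals by a tree of words given in \cite{CKS}. That such intervals have full measure, however, follows from Theorem~\ref{t:main}.

\begin{Rmk}\label{r:intervals}
Suppose that $T^i(r_0)=T^j(\ell_0)$ at $\alpha$, and that $r_0\in X$ is fixed by no nontrivial element of $G$. The latter condition excludes only countably many $\alpha$. The branches used along the two orbit segments are determined by comparing finitely many numbers $gr_0$, with $g\in G$, to $r_0$ and to $\ell_0=A^{-1}r_0$. Strict inequalities among these persist for nearby parameters. So does any equality $gr_0=g'r_0$, including the final one $T^i(r_0)=T^j(\ell_0)$, because it forces $g=g'$. Thus almost every $\alpha$ lies in an open interval on which synchronization holds with constant $i,j$.
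\end{Rmk}

\begin{Eg}\label{e:example}
Let $m=n=3$, so that $t=2$. Then $F$ is odd, with $F(z)=1-1/z$ on $(0,1)$ and $F(z)=1/(1-z)$ on $(1,\infty)$. Let $r=r_0\in X$.

For $0<r<1/3$ we find $F^3(r)=3-1/r$, which lies in $[r-2,r)$ exactly when $r\ge(5-\sqrt{21})/2$. For $1/3<r<2/5$ we find $F^4(r)=(3r-1)/(2-5r)$, which lies in $[r-2,r)$ exactly when $r<(\sqrt{21}-1)/10$. In the coordinate $r=2\alpha$, these two bounds are the endpoints of the synchronization interval $\mathscr J_{1,1}$ of \cite{CKS}.
\end{Eg}

\end{document}
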